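\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\sP}{\mathsf P}
\newcommand{\sU}{\mathsf U}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\sx}{\mathsf x}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inn}{{\rm in}}
\newcommand{\out}{{\rm out}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{RHproblem}[theorem]{RH problem}
\numberwithin{equation}{section}

\title[Boussinesq's equation: global solutions for long waves]{Boussinesq's equation for water waves:\\ global solutions for general long waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

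\begin{abstract}
Boussinesq's equation for water waves is ill-posed, and the global solutions provided by inverse scattering require implicit spectral conditions on the initial data. We prove that every smooth localized wave or bore of length $1/\epsilon$ that satisfies an explicit hyperbolicity condition lies within $O(\epsilon^\infty)$ of the data of a solution which exists for all real times and is bounded uniformly in $\epsilon$. The amplitude need not be small. These solutions belong to a class on which the equation is globally well-posed. We deduce that exact global solutions of Boussinesq's equation approximate two-way long water waves with the same accuracy, and on the same time scale, as the well-posed Boussinesq systems.
\end{abstract}

\maketitle

\section{Introduction}
Charlier and Lenells \cite{CLmain, CLsolitons} have solved the Boussinesq \cite{B1872} equation
\begin{align}\label{bq}
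u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx}
\end{align}
by inverse scattering, and have determined the long-time behavior of a class of global solutions \cite{CLmain, CLsectorI, CLresolution}. Since the modes with wave number $|\eta|>1$ grow at the rate $\sqrt{\eta^4-\eta^2}$, their asymptotic results assume that a reflection coefficient vanishes on a whole segment; see Assumption $(iv)$ of \cite{CLsectorI}. This imposes infinitely many implicit conditions on the data. It leaves open whether the global solutions are numerous enough to describe the long waves for which \eqref{bq} was derived, and whether they actually follow water waves. In this paper, we answer both questions affirmatively.

Equation \eqref{bq} dates from 1872. Its multi-solitons are due to Hirota \cite{H1973} and its Lax pair to Zakharov \cite{Z1974}, and the version without $u_{xx}$ was analyzed in \cite{DTT1982}. Solutions can blow up in many ways \cite{CLmain, Cblowup}, and numerical schemes rely on filtering out short waves \cite{DH1999, CEL}. For a fixed spatial period, small global solutions have been obtained by center manifold and KAM methods \cite{dlL2009, dlLS2019}. Kano and Nishida \cite{KN1986} derived the Boussinesq approximation from the Euler equations for analytic data, but on a time scale too short for nonlinearity and dispersion to act. The results on the natural time scale \cite{Craig1985, SW2000, BCL2005, AL2008, Lannes} use KdV equations or well-posed systems in place of \eqref{bq}. To our knowledge, no such result was available for \eqref{bq} itself. (For the long wave limit of the well-posed ``good'' equation, see \cite{HG2026}.)

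Three difficulties have to be overcome. First, cutting off the Fourier transform of the data is not enough, because the nonlinearity regenerates short waves. We cut off the nonlinear spectrum instead. This is done by a small-norm Riemann--Hilbert (RH) problem built from WKB approximations, so no information on the solitons or the genericity of the data is needed. Second, the energy is indefinite and gives no a priori bound. We obtain pointwise bounds from the self-adjointness of the Lax operator and a Wiener--Hopf argument. Third, a comparison with water waves requires stability over long times. For this we prove that the energy becomes coercive on the slowly varying members of our class.

Several ingredients are classical. The class $\B$ introduced below is a third-order analog of Marchenko's compact classes of reflectionless Schr\"odinger potentials \cite{M1991}, and is related to the Grassmannian of \cite{SW1985}. We also use the dressing method \cite{ZS1979}, iterated adiabatic projections \cite{K1950, G1964, JP1993}, and Levinson's integral equation \cite{L1948}. The idea of modifying semiclassical data so that they become reflectionless goes back to Lax and Levermore \cite{LL1983}.

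\section{Main results}\label{mainsec}
We write \eqref{bq} as a system for the real-valued pair $U=(u,v)$:
\begin{align}\label{sys}
u_t=v_x,\qquad v_t=(u+u^2+u_{xx})_x.
\end{align}
Without the term $u_{xxx}$, this system is hyperbolic for $1+2u>0$, with Riemann invariants
$$\lambda_\pm(U)=\frac{1}{4\sqrt3}\Big(-v\pm\frac13(1+2u)^{3/2}\Big).$$

\subsection{Assumptions}
We consider long waves
$$U_0(x)=\alpha\,\sU_0(\epsilon x),\qquad \epsilon\to0,\quad \epsilon^2\le\alpha\le1.$$
Boussinesq's regime is $\alpha\asymp\epsilon^2$, while $\alpha=1$ is the small dispersion regime. The amplitude $\alpha$ and the smooth profile $\sU_0:\R\to\R^2$ may depend on $\epsilon$, provided that the following conditions hold uniformly in $\epsilon$.
\begin{enumerate}[$(i)$]
\item Regularity: $\sU_0$ is bounded in $L^\infty$, and $\partial^n\sU_0$ is bounded in $L^1$ for each $n\ge1$.
\item Hyperbolicity: $1+2u_0>0$, and there are constants $a_0<b_0$ such that $\lambda_-(U_0(x))\le a_0$ and $\lambda_+(U_0(x))\ge b_0$ for all $x$.
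\end{enumerate}
Assumption $(i)$ permits different limits at $\pm\infty$. Assumption $(ii)$ is the usual invariant region condition which keeps the dispersionless system hyperbolic. It is automatic if $\alpha$ is small. If $v_0=0$, it says only that $u_0$ stays above a constant larger than $-1/2$.

\subsection{Statement of the main results}
Let $C_b^\infty$ denote the smooth functions on $\R$ that are bounded together with all their derivatives. For $-R<a<b<R$, Definition \ref{Bdef} introduces a translation invariant set $\B=\B(a,b,R)$ of real pairs $U\in C_b^\infty$. It plays the role of a space of band-limited functions.

\begin{theorem}[Global solutions for long waves]\label{globalth}
Suppose that $(i)$ and $(ii)$ hold. For all small enough $\epsilon$, the system \eqref{sys} has a smooth real solution $U^\epsilon$ on $\R^2$ such that, for all $n,j,N\ge0$,
$$\|U^\epsilon(\cdot,0)-U_0\|_{H^n}\le C_{n,N}\,\epsilon^N,\qquad \sup_{(x,t)\in\R^2}|\partial_x^n\partial_t^jU^\epsilon(x,t)|\le C_{n,j}.$$
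Moreover, $U^\epsilon(\cdot,t)\in\B(a,b,R)$ for all $t$. The constants and $a,b,R$ are independent of $\epsilon$.
\end{theorem}

\begin{theorem}[Well-posedness]\label{wpth}
Let $-R<a<b<R$.
\begin{enumerate}[$(a)$]
\item $\B$ is bounded in $C_b^\infty$ and compact for locally uniform convergence.
\item Each element of $\B$ is the initial value of a unique smooth solution of \eqref{sys} with $U(t)\in\B$ for all $t\in\R$. Any two such solutions satisfy
$$\|U(t)-\tilde U(t)\|_{H^n}\le C_ne^{C|t|}\|U(0)-\tilde U(0)\|_{L^2},\qquad n\ge 0.$$
\item If $0\in\B$ and $\|U(0)\|_{L^2}$ is small enough, then $\sup_{t\in\R}\|U(t)\|_{H^n}\le C_n\|U(0)\|_{L^2}$.
\end{enumerate}
\end{theorem}

The next theorem shows that $U^\epsilon$ follows any regular approximate solution over the nonlinear time scale. Set $X=\epsilon x$, $T=\epsilon t$, and $\sU^\epsilon(X,T)=\alpha^{-1}U^\epsilon(x,t)$.

\begin{theorem}[Shadowing]\label{shadowth}
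Suppose that $(i)$ and $(ii)$ hold. Fix $T_0>0$ and integers $n,N\ge2$, and let $\delta=\delta(\epsilon)\ge0$ satisfy $\delta/\alpha\to0$. Suppose that $\sU^*=(\su^*,\sv^*)$ solves
$$\su^*_T=\sv^*_X,\qquad \sv^*_T=\big(\su^*+\alpha(\su^*)^2+\epsilon^2\su^*_{XX}\big)_X+\mathsf e$$
for $0\le T\le T_0/\alpha$ and that, uniformly in $\epsilon$ and $T$,
$$\|\mathsf e\|_{H^n}+\|\sU^*(\cdot,0)-\sU_0\|_{H^n}\le C\delta,\quad \|\sU^*_X\|_{H^{n+N}}\le C,\quad C^{-1}\le1+2\alpha\su^*\le C.$$
Then, for small $\epsilon$,
$$\|\sU^\epsilon(\cdot,T)-\sU^*(\cdot,T)\|_{H^n}\le C'\big(\delta(1+T)+\epsilon^N\big),\qquad 0\le T\le T_0/\alpha.$$
\end{theorem}

Finally, consider the water wave problem with amplitude and shallowness parameters both equal to $\mu$:
\begin{align}\label{ww}
\begin{cases}
\mu\phi_{\sx\sx}+\phi_{zz}=0 \text{ for } -1<z<\mu\zeta,\qquad \phi_z=0\text{ at }z=-1,\\
\zeta_T+\mu\zeta_\sx\phi_\sx=\mu^{-1}\phi_z,\quad \phi_T+\zeta+\frac\mu2\phi_\sx^2+\frac12\phi_z^2=0\quad\text{at }z=\mu\zeta.
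\end{cases}
\end{align}
Let $\varphi=\phi|_{z=\mu\zeta}$, let $d=1+\mu\zeta$ be the depth, and let $V$ be the vertical average of $\phi_\sx$. For two-way waves, \eqref{bq} arises in the mass coordinate $X$, defined by $X_\sx=d$, $X_T=-\mu dV$, and $X(0,0)=0$; compare \cite[Section 3.2.5]{J1997}.

\begin{theorem}[Validity for water waves]\label{wwth}
Let $\zeta_0,\varphi_0'\in\mathcal S(\R)$ be real and let $n\ge2$. There are $T_0,C>0$ such that, for every small $\mu$, the system \eqref{sys} has a bounded smooth solution $U$ on $\R^2$ with
$$\bigg\|\frac{2}{3\mu}U\Big(\sqrt{\tfrac3\mu}\,X,\sqrt{\tfrac3\mu}\,T\Big)-\Big(\frac{\zeta}{1+\mu\zeta},-V\Big)\bigg\|_{H^n(dX)}\le C\mu^2(1+T)$$
for $0\le T\le T_0/\mu$. Here $(\zeta,V)$ comes from the solution of \eqref{ww} with data $(\zeta_0,\varphi_0)$.
\end{theorem}

\begin{remark}\upshape
Let $\alpha=1$ and let $\sU_0$ be fixed. Theorem \ref{shadowth} with $\delta=\epsilon^2$ shows that $\sU^\epsilon$ converges at the rate $\epsilon^2$ to the solution of the dispersionless system, up to any time before breaking. By Theorem \ref{globalth}, $\sU^\epsilon$ remains uniformly bounded forever after. We do not identify its weak limit after breaking.
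\end{remark}

\begin{remark}\upshape
A correction of the data is needed even for the linearized equation, which has no solution unless the growing part of $\widehat U_0$ has Gaussian decay. Our correction is not unique. We do not claim that it belongs to the Schwartz class, so we make no assertion that the asymptotic formulas of \cite{CLmain, CLsectorI} apply to $U^\epsilon$.
\end{remark}

\section{The class $\B$}
Let $D=-i\partial_x$ and
$$q=\frac{1+2u}{8},\qquad w=-\frac{v}{4\sqrt3},\qquad H=D^3-qD-Dq+w.$$
A computation gives $i[D^2-\frac43q,H]=w_xD+Dw_x-\frac13(q_{xx}+4q^2)_x$. Hence \eqref{sys} is equivalent to the Lax equation
\begin{align}\label{lax}
H_t=i\sqrt3\,[D^2-\tfrac43q,H].
\end{align}
In terms of $\Psi=(\psi,D\psi,D^2\psi-q\psi)^T$, the equation $H\psi=\lambda\psi$ reads
\begin{align}\label{ode}
D\Psi=A\Psi,\qquad A(x,\lambda)=\begin{pmatrix}0&1&0\\q&0&1\\\lambda-w&q&0\end{pmatrix}.
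\end{align}
Let $S$ be the $3\times3$ matrix with ones on the antidiagonal and zeros elsewhere. Put $F^\dagger(\lambda)=SF(\bar\lambda)^*S$, where $*$ is the conjugate transpose. Then $A^\dagger=A$ and $(DF)^\dagger=-DF^\dagger$. We call a matrix function $P$ \emph{$A$-parallel} if $DP=[A,P]$.

The eigenvalues of $A$ are the roots of $h(\xi)=\lambda$, where $h(\xi)=\xi^3-2q\xi+w$. The right and left eigenspaces are spanned by
$$\mathsf r(\xi)=(1,\xi,\xi^2-q)^T,\qquad \mathsf l(\xi)=(\xi^2-q,\xi,1).$$
If $q>0$, define $\kappa>0$ by $12\kappa^2=1+2u$. The critical points of $h$ are $\mp\kappa$, with critical values $\lambda_\pm(U)$. For $\lambda_-<\lambda<\lambda_+$ there are three real roots $\xi_1<\xi_2<\xi_3$. The root $\xi_1$ extends analytically to $\C\setminus[\lambda_+,\infty)$, the root $\xi_3$ extends to $\C\setminus(-\infty,\lambda_-]$, and both stay simple. For $\im\lambda>0$, we have
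\begin{align}\label{signs}
\im\xi_1,\ \im\xi_3,\ -\im\xi_2\ \ge\ c\im\lambda,
\end{align}
where $c>0$ is uniform for bounded $\lambda$ and $U$.

Fix $-R<a<b<R$, and set
$$\Omega_1=\{\re\lambda<b\},\qquad\Omega_3=\{\re\lambda>a\},\qquad\Lambda_k=\operatorname{diag}(1,k,k^2).$$
A function $f(k)$ analytic for $|k|^3>R$ has three branches $f_j(\lambda)=f(k_j)$. Here $\lambda$ is nonreal, $|\lambda|>R$, and $k_1,k_2,k_3$ are the cube roots of $\lambda$ in order of increasing real part.

\begin{definition}\label{Bdef}\upshape
A real pair $U\in C_b^\infty$ belongs to $\B(a,b,R)$ if there is an $A(x,k^3)$-parallel matrix $\Pi(x,k)$, analytic for $|k|^3>R$, such that:
\begin{enumerate}[$(a)$]
\item $\Pi_1,\Pi_2,\Pi_3$ are rank one projections with sum $I$, and $\Pi_j\Pi_l=0$ for $j\ne l$;
\item every entry of $\Lambda_k^{-1}\Pi\Lambda_k$ tends to $1/3$ as $k\to\infty$, uniformly in $x$;
\item $\Pi_1$ and $\Pi_3$ continue analytically to $\Omega_1$ and $\Omega_3$, respectively.
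\end{enumerate}
\end{definition}

For general decaying data, such projections have jumps along rays which carry the unstable modes. Thus the analyticity of $\Pi$ replaces Assumption $(iv)$ of \cite{CLsectorI}. (Our variable $k$ differs from the one used there.)

\section{Brief overview of the proof}
In Section \ref{apriorisec}, we identify $\Pi_2$ with the Weyl projection of $H$, which can be estimated for any real $U$. The lemma in Appendix \ref{app} transfers these estimates to $\Pi$. Since $q$ and $w$ are, up to constant factors, Laurent coefficients of one entry of $\Pi$, this yields a priori bounds on $\B$.

Section \ref{dresssec} introduces a dressing transformation, which we use twice. Its first use produces the time evolution on $\B$. Its second use, in Sections \ref{paramsec} and \ref{matchsec}, glues a global WKB parametrix to two local parametrices and thereby moves $U_0$ into $\B$.

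Section \ref{energysec} shows that, near a slowly varying state, variations within $\B$ essentially contain only wave numbers with $\eta^2\le\frac56(1+2u)$. For these the energy is positive. Theorems \ref{shadowth} and \ref{wwth} then follow by energy estimates in Section \ref{wwsec}.

We write $\partial=\partial_x$ and $\|\cdot\|_p$ for the norm of $L^p(\R,dx)$. Constants may depend on $a,b,R$ and on the number of derivatives.

\section{A priori estimates}\label{apriorisec}
Let $\varpi(\lambda)=(1+|\lambda|)(1+|\im\lambda|^{-1})$. For $1\le\ell\le\infty$, let $\|f\|_{(\ell)}=\|(1+x^2/\ell^2)^{-1/2}f\|_2$. We will use the Gagliardo--Nirenberg inequality
\begin{align}\label{GN}
\|\partial^jf\|_{pn/j}\le C\|f\|_\infty^{1-j/n}\|\partial^nf\|_p^{j/n},\qquad 1\le j\le n,\quad p\in\{2,\infty\}.
\end{align}

\begin{lemma}[Weyl projection]\label{weyllemma}
Let $U\in C_b^\infty$ be real and let $\pm\im\lambda>0$. The solution space of \eqref{ode} is the direct sum of a plane of solutions decaying exponentially at $\pm\infty$ and a line of solutions decaying exponentially at $\mp\infty$. The projection $\sP(x,\lambda)$ onto the line along the plane is analytic in $\lambda$, and
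\begin{align}\label{P13}
|\sP_{13}|\le C\rho_0\varpi(\lambda),\qquad\rho_0:=1+\|q\|_\infty^{1/2}+\|w\|_\infty^{1/3},
\end{align}
with an absolute constant $C$. For $U,\tilde U$ in a bounded subset of $L^\infty$, $n\ge1$, and $p\in\{2,\infty\}$, we have, uniformly in $\ell$,
\begin{align}\label{Pest}
|\sP|\le C\varpi^C,\quad\|\sP-\tilde\sP\|_{(\ell)}\le C\varpi^C\|U-\tilde U\|_{(\ell)},\quad\|\partial^n\sP\|_p\le C\varpi^C\|\partial^nU\|_p.
\end{align}
\end{lemma}

\begin{proof}
We use a quadratic Lyapunov function, as in \cite{Coppel}. Let $\im\lambda>0$; the other case is symmetric. Put $\rho=\rho_0+|\lambda|^{1/3}$ and replace $x$ by $\rho x$ and $\Psi$ by $\Lambda_\rho^{-1}\Psi$. The new coefficients $q,w,\lambda$ are bounded by $1$, and the new $\lambda$ has imaginary part $\nu=\rho^{-3}\im\lambda$.

The form $\mathcal Q=\Psi^*S\Psi$ has signature $(2,1)$ and satisfies $\mathcal Q_x=-2\nu|\psi|^2$. Furthermore, $\int_x^{x+1}|\psi|^2\ge c\max_{[x,x+1]}|\Psi|^2$. Indeed, normalized solutions are equi-Lipschitz, and if $\psi\to0$ along a uniformly convergent sequence of them, then the first two rows of \eqref{ode} force $\Psi\to0$. Hence
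\begin{align}\label{Qdec}
\mathcal Q(x)-\mathcal Q(x+1)\ge c\nu\max_{[x,x+1]}|\Psi|^2.
\end{align}
For each integer $m$, there is a plane of solutions with $\mathcal Q\ge0$ on $(-\infty,m]$. By compactness, there is a plane $\mathcal V^+$ with $\mathcal Q\ge0$ on $\R$. Likewise there is a line $\mathcal V^-$ with $\mathcal Q\le0$ on $\R$. By \eqref{Qdec}, on $\mathcal V^\pm$ we have $c\nu|\Psi|^2\le\pm\mathcal Q\le|\Psi|^2$ and
$$|\Psi(x)|\le C\nu^{-1/2}e^{-c\nu|x-y|}|\Psi(y)|,\qquad\pm(x-y)\ge0.$$
If $\Psi=\Psi^++\Psi^-$ with $\Psi^\pm\in\mathcal V^\pm$, then
$$c\nu(|\Psi^+|^2+|\Psi^-|^2)\le\re\big((\Psi^+-\Psi^-)^*S\Psi\big),$$
so the projection has norm at most $C/\nu$. Undoing the scaling gives $|\sP_{13}|\le C\rho/\im\lambda$. This proves \eqref{P13} and the first bound in \eqref{Pest}.

It also follows that $D-A$ has an inverse on $L^2$ whose kernel obeys $|\mathcal G(x,y)|\le C\varpi^Ce^{-c|x-y|/\varpi}$ and $\mathcal G(x,x+0)=-i\sP(x)$. The resolvent identity gives
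$$\sP(x)-\tilde\sP(x)=i\int_\R\mathcal G(x,y)(A-\tilde A)(y)\tilde{\mathcal G}(y,x)\,dy.$$
Varying $\lambda$ proves analyticity, and varying $U$ proves the second bound.

Now let $\tilde U$ be a translate of $U$ and iterate the resolvent identity. This expresses $\partial^n\sP(x)$ as a linear combination of integrals
$$\int\mathcal G(x,y_1)\partial^{j_1}A(y_1)\mathcal G(y_1,y_2)\cdots\partial^{j_r}A(y_r)\mathcal G(y_r,x)\,dy_1\cdots dy_r,$$
where $j_i\ge1$ and $\sum j_i=n$. By the inequalities of Minkowski and H\"older, each has $L^p$ norm at most $C\varpi^C\prod_i\|\partial^{j_i}U\|_{pn/j_i}$. The third bound now follows from \eqref{GN}.
\end{proof}

\begin{lemma}\label{explemma}
Let $U\in\B$. Then $\Pi_2=\sP$, the function $\Pi$ is unique, and $\Pi^\dagger=\Pi$. The $(1,3)$-entry $g$ of $\Pi$ satisfies
\begin{align}\label{trace}
g(x,k)=\frac1{3k^2}-\frac{2q}{9k^4}+\frac{2w}{9k^5}+O(k^{-6}),\qquad k\to\infty.
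\end{align}
The first row of $\Theta(x,\lambda):=\sum_{k^3=\lambda}k^2\Pi(x,k)$ equals $(-q/3,0,1)+O(\lambda^{-1})$.
\end{lemma}

\begin{proof}
Since $\Pi$ is parallel and has rank one, it is the product of a column solution of $D\Psi=A\Psi$ and a row solution of $D\tilde\Psi=-\tilde\Psi A$. By Definition \ref{Bdef}$(b)$, for large $k$ we can therefore write
$$\Pi=g\,(1,\ m,\ m^2+Dm-q)^T(\tilde m^2-D\tilde m-q,\ \tilde m,\ 1),$$
where $m/k$ and $\tilde m/k$ are analytic and equal to $1$ at $k=\infty$. The function $m=D\psi/\psi$ solves
$$D^2m+3mDm+m^3-2qm-Dq+w=k^3,$$
and $\tilde m$ solves the same equation with $-D$ in place of $D$. Comparing coefficients, we find
$$m=k+\frac{2q}{3k}-\frac{w+Dq}{3k^2}+O(k^{-3}),\qquad\tilde m=k+\frac{2q}{3k}-\frac{w-Dq}{3k^2}+O(k^{-3}),$$
uniformly in $x$. The relation $\operatorname{tr}\Pi=1$ becomes $1/g=3k^2+2q-2w/k+O(k^{-2})$, which gives \eqref{trace}. The first row of $3k^2\Pi$ is then $(k^2-q/3,\,k,\,1)+O(k^{-1})$, which gives the claim about $\Theta$.

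For large imaginary $\lambda$ with $\pm\im\lambda>0$, the solution $\psi=\exp(i\int m)$ decays at $\mp\infty$ if $k=k_2$, and at $\pm\infty$ if $k=k_1,k_3$. Hence $\Pi_2=\sP$ there, and everywhere by analytic continuation. In particular, $\Pi$ is unique. Since $\Pi^\dagger$ also satisfies Definition \ref{Bdef}, it equals $\Pi$.
\end{proof}

\begin{lemma}\label{apriori}
Theorem \ref{wpth}$(a)$ holds. For $U,\tilde U\in\B$, $n\ge0$, and $p\in\{2,\infty\}$,
\begin{align}
&\|\partial^nU\|_\infty+\|\partial^n\Pi\|_\infty\le C,\label{ap1}\\
&\|\partial^n(U-\tilde U)\|_{(\ell)}+\|\partial^n(\Pi-\tilde\Pi)\|_{(\ell)}\le C\|U-\tilde U\|_{(\ell)},\label{ap2}\\
&\|\partial^{n+1}U\|_p+\|\partial^n\Pi\|_p\le C\|\partial^nU\|_p\qquad\text{if }n\ge1.\label{ap3}
\end{align}
These bounds are uniform in $U,\tilde U,\ell$, and locally uniform for $|k|^3>R$. They also hold for $\Pi_j$, locally uniformly on $\Omega_j$, $j=1,3$.
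\end{lemma}

\begin{proof}
By \eqref{P13} and Lemma \ref{WH}, we have $|g(x,k)|\le C\rho_0$ for $|k|^3=2R$. Cauchy's formula and \eqref{trace} give
$$\|q\|_\infty+\|w\|_\infty\le C\big(1+\|q\|_\infty^{1/2}+\|w\|_\infty^{1/3}\big).$$
The left-hand side is finite, so it is bounded by a constant depending only on $a,b,R$. Thus \eqref{Pest} holds uniformly on $\B$.

Apply Lemma \ref{WH} to the entries of $\Pi-I/3$, $\Pi-\tilde\Pi$, and $\partial^n\Pi$, integrated against test functions of $x$. By duality,
$$\|\Pi\|_\infty\le C,\qquad\|\Pi-\tilde\Pi\|_{(\ell)}\le C\|U-\tilde U\|_{(\ell)},\qquad\|\partial^n\Pi\|_p\le C\|\partial^nU\|_p\quad(n\geq 1).$$
By \eqref{trace}, a bound on $\partial^n\Pi$ for $|k|^3=2R$ implies the same bound on $\partial^n(q,w)$, and likewise for differences. Differentiating $D\Pi=[A,\Pi]$, we therefore obtain \eqref{ap1} and \eqref{ap2} by induction. The same argument and \eqref{GN} give $\|\partial^{n+1}U\|_p\le C\sup_{|k|^3=2R}\|\partial^n[A,\Pi]\|_p\le C\|\partial^nU\|_p$.

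Compactness follows from \eqref{ap1} and the theorems of Arzel\`a--Ascoli and Montel. Condition $(b)$ of Definition \ref{Bdef} passes to limits because, by the Schwarz lemma, it holds with an error $O(k^{-1})$ that is uniform on $\B$.
\end{proof}

\begin{lemma}\label{freeze}
If $U^0\in\B$ is constant, then $1+2u^0\ge c>0$, $\lambda_-(U^0)\le a$, $\lambda_+(U^0)\ge b$, and $\Pi_j^0$ is the spectral projection of $A^0$ for the eigenvalue $\xi_j$.

Given $\theta,\ell>0$ and compact sets $\mathcal K_j\subset\Omega_j$, there is a $\sigma>0$ with the following property. If $U\in\B$, $\|U_x\|_\infty\le\sigma$, and $x_0\in\R$, then some constant $U^0\in\B$ satisfies
$$|U-U^0|+|\Pi_j-\Pi_j^0|\le\theta\qquad\text{for }|x-x_0|\le\ell,\ \lambda\in\mathcal K_j,\ j=1,3.$$
\end{lemma}

\begin{proof}
By uniqueness, $\Pi^0$ is independent of $x$, so it commutes with $A^0$. The eigenspaces of $A^0$ are one-dimensional. Hence the numbers $\operatorname{tr}(A^0\Pi_j^0)$, where $\Pi_2^0=I-\Pi_1^0-\Pi_3^0$, are three distinct roots of $h=\lambda$, both for $|\lambda|>R$ and for $\lambda\in(a,b)$. In the second case they are real, because $\Pi^\dagger=\Pi$.

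It follows that $q>0$ and $-R\le\lambda_-\le a<b\le\lambda_+\le R$. In particular, $4\kappa^3=\lambda_+-\lambda_-\ge b-a$. The spectral projections now satisfy Definition \ref{Bdef}, so they coincide with $\Pi^0$. The second assertion follows by contradiction from translation invariance, compactness, and the uniqueness of $\Pi$.
\end{proof}

\section{The dressing transformation}\label{dresssec}
Let $\Gamma$ be the counterclockwise boundary of one or two disjoint closed disks with real centers. Let $U\in C_b^\infty$ be real, with matrix $A$. Let $A^\inn$ and $A^\out$ be $\dagger$-invariant matrices, smooth in $x$ and analytic in $\lambda$ near the closed disks and near their closed exterior, respectively, with $A^\out=A+O(\lambda^{-1})$ at infinity. Finally, let $J(x,\lambda)$ be bounded on $\R\times\Gamma$ together with each of its $x$-derivatives, and suppose that
\begin{align}\label{Jcond}
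DJ=A^\inn J-JA^\out,\qquad J^\dagger J=I.
\end{align}
We require only measurability in $\lambda$.

\begin{RHproblem}\label{RH}
Find a $3\times3$ matrix $M(x,\lambda)$ such that $M-I$ is the Cauchy transform of a function in $L^2(\Gamma)$ and the boundary values obey $M_\out=M_\inn J$ a.e.\ on $\Gamma$.
\end{RHproblem}

\begin{lemma}[Dressing lemma]\label{dress}
There is a $c_\Gamma>0$ such that RH problem \ref{RH} is solvable if $\|J-I\|_\infty\le c_\Gamma$. In that case, there are a real $\tilde U\in C_b^\infty$ and a unipotent lower triangular $L(x)\in C_b^\infty$ such that $G=LM$ has the following properties.
\begin{enumerate}[$(a)$]
\item $DG=\tilde AG-GA^\inn$ inside $\Gamma$, and $DG=\tilde AG-GA^\out$ outside $\Gamma$.
\item $\Lambda_k^{-1}G(x,k^3)\Lambda_k\to I$ as $k\to\infty$, uniformly in $x$.
\item Let $\Omega$ be open. Let $P$ be analytic in $\Omega\setminus\Gamma$ with bounded boundary values, $A^\inn$-parallel inside $\Gamma$, and $A^\out$-parallel outside $\Gamma$. If $P_\inn J=JP_\out$ on $\Omega\cap\Gamma$, then $GPG^{-1}$ is analytic in $\Omega$ and $\tilde A$-parallel.
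\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the Cauchy transform on $\Gamma$ and $\mathcal C_+$ its inner boundary value. The RH problem is equivalent to
\begin{align}\label{sie}
M_\inn+\mathcal C_+\big(M_\inn(J-I)\big)=I,\qquad M=I-\mathcal C\big(M_\inn(J-I)\big).
\end{align}
Choose $c_\Gamma$ so that $f\mapsto\mathcal C_+(f(J-I))$ has norm at most $1/2$ on $L^{4/3}(\Gamma)$ and on $L^{12}(\Gamma)$. Then $M_\inn$ exists, and each $\partial^nM_\inn$ is bounded in $L^{12}(\Gamma)$ uniformly in $x$.

Recall that a function which is locally of Hardy class $H^1$ on both sides of $\Gamma$, with equal boundary values a.e., is analytic across $\Gamma$. Applied to $MM^\dagger$, this gives $M^{-1}=M^\dagger$. By \eqref{Jcond}, it also shows that
\begin{align}\label{Ahat}
\hat A:=(DM)M^{-1}+MA^{\inn/\out}M^{-1}
\end{align}
is entire. Moreover, $\hat A^\dagger=\hat A$. Write $M=I+M^{(1)}\lambda^{-1}+\cdots$ at infinity, and let $E_{31}=\partial_\lambda A$. Liouville's theorem gives
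$$\hat A=A+[M^{(1)},E_{31}]=\begin{pmatrix}\beta_0&1&0\\\beta_1&0&1\\\lambda-\gamma&\beta_2&-\beta_0\end{pmatrix},$$
where $\beta_0=M^{(1)}_{13}$ and $\beta_2-\beta_1=-M^{(1)}_{12}-M^{(1)}_{23}$. By symmetry, $\beta_0$ is imaginary, $\beta_2=\bar\beta_1$, and $\gamma$ is real.

The first component of a solution of $D\Psi=\hat A\Psi$ solves $\tilde H\psi=\lambda\psi$, where
$$\tilde H=(D+\beta_0)D(D-\beta_0)-(D+\beta_0)\beta_1-\beta_2(D-\beta_0)+\gamma.$$
Expanding, we get $\tilde H=D^3-\tilde qD-D\tilde q+\tilde w$ with the real coefficients
\begin{align}\label{newqw}
\tilde q=\hat q+D\beta_0,\qquad\tilde w=\hat w+\tfrac12D(\beta_2-\beta_1).
\end{align}
Here $\hat q=\frac12(\beta_1+\beta_2+\beta_0^2)$ and $\hat w=\gamma+\beta_0(\beta_2-\beta_1)$, so that
\begin{align}\label{charpol}
\det(\xi-\hat A)=\xi^3-2\hat q\xi+\hat w-\lambda.
\end{align}
This defines $\tilde U$. Define $L$ by $(\psi,D\psi,D^2\psi-\tilde q\psi)^T=L\Psi$. Then $(a)$ holds.

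Part $(b)$ holds because $L$ is unipotent lower triangular and $M=I+O(k^{-3})$. In $(c)$, the function $MPM^\dagger$ is locally of class $H^1$ and has no jump, and $GPG^{-1}$ is parallel by $(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wpth}$(b)$]
Let $U\in\B$. Take $\Gamma=\{|\lambda|=2R\}$, $A^\inn=A^\out=A$, and
$$J=\exp(-i\sqrt3\,t\,\Theta).$$
Since $\Theta$ is parallel and $\Theta^\dagger=\Theta$, condition \eqref{Jcond} holds. By \eqref{ap1}, Lemma \ref{dress} applies for $|t|\le t_0$, where $t_0$ depends only on $a,b,R$. It produces $\tilde U$ and $G$, both smooth in $(x,t)$. As $J$ commutes with each $\Pi_j$, parts $(b)$ and $(c)$ of that lemma show that $\tilde U(\cdot,t)\in\B$, with $\tilde\Pi=G\Pi G^{-1}$. Also $\tilde U(\cdot,0)=U$.

Define $B=-iG_tG^{-1}$ inside $\Gamma$ and $B=-iG_tG^{-1}+\sqrt3\,\tilde\Theta$ outside, where $\tilde\Theta=G\Theta G^{-1}$. Then $B$ has no jump, so it is entire. The first row of $L$ is $(1,0,0)$, so the first row of $G_tG^{-1}$ is $O(\lambda^{-1})$. By Lemma \ref{explemma} and Liouville's theorem, the first row of $B$ is $\sqrt3(-\tilde q/3,0,1)$.

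Fix $\lambda$ inside $\Gamma$, and let $\Psi(x)$ solve \eqref{ode}. The first component $\psi$ of $G\Psi$ then satisfies
$$\tilde H\psi=\lambda\psi,\qquad\psi_t=i\sqrt3(D^2-\tfrac43\tilde q)\psi.$$
Thus the difference of the two sides of \eqref{lax}, which is an operator of order at most one, annihilates every solution of $\tilde H\psi=\lambda\psi$. It must vanish, so $\tilde U$ solves \eqref{sys}.

For any two solutions with values in $\B$, \eqref{sys} and \eqref{ap2} give $\|\partial_t(U-\tilde U)\|_{(\ell)}\le C\|U-\tilde U\|_{(\ell)}$. These norms are finite for $\ell<\infty$. Gronwall's inequality yields uniqueness and, after letting $\ell\to\infty$ and using \eqref{ap2}, the stated estimate. Since $t_0$ is uniform on $\B$, the solution extends to all $t\in\R$.
\end{proof}

\section{Global and local parametrices}\label{paramsec}
Let $U_0$ satisfy $(i)$ and $(ii)$, and let $A$ be its matrix. Fix $a_0<a<b<b_0$ and $R>1+\sup_{x,\epsilon}|\lambda_\pm(U_0)|$. Let $\mathcal D_-$ and $\mathcal D_+$ be the closed disks with diameters $[-R,a]$ and $[b,R]$, and let $\Gamma=\partial\mathcal D_-\cup\partial\mathcal D_+$.

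Near the closed exterior of the disks, the eigenvalues of $A$ are separated uniformly in $x$. Near $\mathcal D_+$ the eigenvalue $\xi_3$ is uniformly separated from the other two, and near $\mathcal D_-$ the same is true of $\xi_1$. We describe all constructions for $\mathcal D_+$; for $\mathcal D_-$, interchange the indices $1$ and $3$.

Write $F=\OO(\epsilon^n)$ if $\|\partial_X^jF\|_{L^1(dX)}\le C_j\epsilon^n$ for all $j\ge0$, locally uniformly in $\lambda$, where $X=\epsilon x$. This implies
$$\|\partial^jF\|_\infty\le C\epsilon^n,\qquad\|\partial^jF\|_1\le C\epsilon^{n-1}.$$
Orders add under multiplication, and $D$ raises the order by one. Assumption $(i)$ gives $DA=\OO(\epsilon)$.

\begin{lemma}\label{paramlemma}
Let $N\ge1$ and let $\epsilon$ be small. There are matrices $A^\out$ and $A^\inn$ as in Section \ref{dresssec}, both equal to $A+\OO(\epsilon^{N+1})$, with the following properties.
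\begin{enumerate}[$(a)$]
\item $A^\out=A_N+K_N$, where $A_N-A$ and $K_N$ are $\OO(\epsilon)$. The spectral projections $P_1,P_2,P_3$ of $A_N$ are $A^\out$-parallel. For $|\lambda|>R$, they are the branches of an analytic function $P(x,k)$ satisfying $(a)$ and $(b)$ of Definition \ref{Bdef}.
\item There is an $A^\inn$-parallel rank one projection $Q=Q^\dagger$, analytic near $\mathcal D_+$, such that $Q-P_3=\OO(\epsilon^{N+1})$ on $\partial\mathcal D_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For complementary projections $P_j(x)$, Kato's matrix $K=\sum_j(DP_j)P_j$ satisfies $DP_j=[K,P_j]$. Starting from $A_0=A$, let $P_j^{(n)}$ be the spectral projections of $A_n$, let $K_n$ be their Kato matrix, and put $A_{n+1}=A-K_n$. The matrix $K_n$ does not depend on the ordering of the projections, so it is single-valued in $\lambda$. It is $\dagger$-invariant because $\sum P_jDP_j=-\sum(DP_j)P_j$.

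We claim that $K_n-K_{n-1}=\OO(\epsilon^{n+1})$, where $K_{-1}=0$. This is clear for $n=0$. If it holds up to $n$, then $A_{n+1}-A_n=\OO(\epsilon^{n+1})$. Spectral projections for separated eigenvalues depend analytically on the matrix, so $P_j^{(n+1)}-P_j^{(n)}=\OO(\epsilon^{n+1})$. Each term of $K_{n+1}-K_n$ contains this difference and one $D$, which proves the claim.

The projections $P_j=P_j^{(N)}$ commute with $A_N$. They are therefore parallel for
$$A^\out:=A_N+K_N=A+K_N-K_{N-1}.$$

Near $\lambda=k^3=\infty$, we have $\Lambda_k^{-1}A\Lambda_k=k(\mathcal A+O(k^{-2}))$, where $\mathcal A$ is a constant cyclic permutation matrix. The spectral projection of $\mathcal A$ for the eigenvalue $1$ has all entries equal to $1/3$, and the gaps of $k\mathcal A$ have size $|k|$. The same induction thus gives the normalization of $P$, as well as $\Lambda_k^{-1}(K_n-K_{n-1})\Lambda_k=O(k^{-n-2})$. Hence $A^\out-A=O(k^{-N})$. Being single-valued in $\lambda$, it is $O(\lambda^{-1})$. This proves $(a)$.

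Near $\mathcal D_+$, run the same iteration with two projections: the one for the eigenvalue close to $\xi_3$, and its complement. This yields $A^\inn$ and $Q$.

On $\partial\mathcal D_+$, both $Q$ and $P_3$ equal $P_3^{(0)}+\OO(\epsilon)$. Suppose that $Z=Q-P_3=\OO(\epsilon^n)$ with $1\le n\le N$. Then
$$[A,Z]=DZ+\OO(\epsilon^{N+1})=\OO(\epsilon^{n+1}),$$
$$Z=QZ+ZP_3=P_3^{(0)}Z+ZP_3^{(0)}+\OO(\epsilon^{n+1}).$$
Decompose $Z$ into blocks with respect to $P_3^{(0)}$. The first relation shows that the off-diagonal blocks are $\OO(\epsilon^{n+1})$, and the second shows the same for the diagonal blocks. By induction, $Z=\OO(\epsilon^{N+1})$.
\end{proof}

\section{The $U_0\to\tilde U_0$ transformation}\label{matchsec}
It remains to match the parametrices on $\Gamma$. The sign of $\im(\xi_1-\xi_3)$ may change with $x$, so any coupling between these two modes could be amplified by a factor $e^{c/\epsilon}$. The projection $Q$ allows us to remove this coupling exactly.

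\begin{lemma}\label{matchlemma}
There is a matrix $J$ satisfying \eqref{Jcond} such that $QJ=JP_3$ on $\partial\mathcal D_+$, $QJ=JP_1$ on $\partial\mathcal D_-$, and
\begin{align}\label{Jest}
\|\partial^n(J-I)\|_\infty\le C\epsilon^N,\qquad\|\partial^{n+1}J\|_2\le C\epsilon^N|\im\lambda|^{-1/2}
\end{align}
for $n\ge0$ and $\lambda\in\Gamma\setminus\R$.
\end{lemma}

\begin{proof}
Let $\lambda\in\partial\mathcal D_+$ with $\im\lambda>0$. The matrix $Y=QP_3+(I-Q)(I-P_3)$ equals $I+\OO(\epsilon^{N+1})$ and satisfies $QY=YP_3$. Put
$$F=Y^{-1}A^\inn Y-Y^{-1}DY-A^\out=\OO(\epsilon^{N+1}).$$
The projection $P_3$ is parallel both for $A^\out$ and for $A^\out+F$, so $[F,P_3]=0$. We seek $J=Y(I+Z)$ with $[Z,P_3]=0$. The first equation in \eqref{Jcond} becomes
\begin{align}\label{Zeq}
DZ=[A^\out,Z]+F(I+Z).
\end{align}

Let $\Phi(x,y)$ be the propagator of $D\Psi=A^\out\Psi$. A solution in the range of $P_j$ obeys $D\Psi=(\xi_j+\OO(\epsilon))\Psi$, and an $\OO(\epsilon)$ term is bounded in $L^1(dx)$. By Gronwall's inequality,
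\begin{align}\label{prop}
|\Phi(x,y)P_j(y)|\le C\exp\Big(-\int_y^x\im\xi_j\Big),\qquad x,y\in\R.
\end{align}
Consider the equation
$$Z(x)=i\sum_{(j,l)}\int_{c_{jl}}^x\Phi(x,y)\big(P_jF(I+Z)P_l\big)(y)\Phi(y,x)\,dy,$$
where $(j,l)$ runs over $(1,1),(2,2),(3,3),(1,2),(2,1)$. We take $c_{21}=+\infty$ and $c_{jl}=-\infty$ otherwise. By \eqref{signs} and \eqref{prop}, each integrand is at most $C|F|\,|I+Z|$. For $j\ne l$ there is an additional factor $e^{-c\im\lambda\,|x-y|}$.

Since $\|F\|_1\le C\epsilon^N$, the equation is solved by contraction in $L^\infty$. The solution commutes with $P_3$, hence solves \eqref{Zeq}, and
$$\|Z\|_\infty\le C\epsilon^N,\qquad\|P_1ZP_2\|_2+\|P_2ZP_1\|_2\le C\epsilon^N(\im\lambda)^{-1/2}.$$
The blocks $P_jZP_j$ commute with $A_N$, and $\|K_N\|_2\le C$. Thus \eqref{Zeq} gives $\|\partial Z\|_2\le C\epsilon^N(\im\lambda)^{-1/2}$. The derivatives of $A^\out$ are bounded in $L^2\cap L^\infty$, so repeated differentiation of \eqref{Zeq} proves \eqref{Jest}.

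For $\im\lambda<0$, define $J$ by $J=(J^\dagger)^{-1}$. All assertions are preserved, because $A^\inn$, $A^\out$, $Q$, and $P_3$ are $\dagger$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{globalth}]
Fix $N$. For small $\epsilon$, Lemma \ref{dress} applies to the above $J$ and produces $\tilde U_0$ and $G$. For $|k|^3>R$, set $\tilde\Pi=GPG^{-1}$. It is $\tilde A$-parallel and satisfies $(a)$ and $(b)$ of Definition \ref{Bdef}. By Lemma \ref{dress}$(c)$, the function equal to $GP_3G^{-1}$ on $\Omega_3\setminus\mathcal D_+$ and to $GQG^{-1}$ inside $\mathcal D_+$ continues $\tilde\Pi_3$ to $\Omega_3$. In the same way, $\tilde\Pi_1$ continues to $\Omega_1$. Hence $\tilde U_0\in\B$.

We next estimate $\tilde U_0-U_0$. Differentiate \eqref{sie} $n\ge1$ times and solve in $L^{4/3}(\Gamma)$. Using the $L^{12}$ bounds on the derivatives of $M_\inn$ and $\frac34=\frac1{12}+\frac23$, we obtain, for each $x$,
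$$\|\partial^nM_\inn\|_{L^{4/3}(\Gamma)}+\|\partial^n(M_\inn(J-I))\|_{L^{4/3}(\Gamma)}\le C\sum_{j=1}^n\|\partial^jJ\|_{L^{3/2}(\Gamma)}.$$
Since $|\im\lambda|^{-1/2}\in L^{3/2}(\Gamma)$, Minkowski's inequality and \eqref{Jest} show that the right-hand side is $O(\epsilon^N)$ in $L^2(dx)$. Therefore $\partial M^{(1)}$ and $\partial M(\cdot,2R)$ are $O(\epsilon^N)$ in every $H^n$. At $\lambda=2R$, equation \eqref{Ahat} now gives
$$M^{-1}\hat AM=A^\out+M^{-1}DM=A+O(\epsilon^N)\qquad\text{in }H^n.$$
Comparing characteristic polynomials by means of \eqref{charpol}, we see that $\hat q-q$ and $\hat w-w$ are $O(\epsilon^N)$ in $H^n$. By \eqref{newqw}, $\|\tilde U_0-U_0\|_{H^n}\le C_{n,N}\epsilon^N$.

Finally, choose $\epsilon_N\downarrow0$ so that the construction of order $N$ gives $\|\tilde U_0-U_0\|_{H^N}\le\epsilon^{N-1}$ for $\epsilon\le\epsilon_N$, and use that construction for $\epsilon_{N+1}<\epsilon\le\epsilon_N$. Let $U^\epsilon$ be the solution with data $\tilde U_0$ given by Theorem \ref{wpth}$(b)$. Its derivatives are bounded by \eqref{ap1} and \eqref{sys}.
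\end{proof}

\section{Coercivity of the energy}\label{energysec}
For $n\ge0$, let
$$\mathcal E_n=\int_\R\Big((\partial^nv)^2+(1+2u)(\partial^nu)^2-(\partial^{n+1}u)^2\Big)dx.$$
Put $\mathcal N_0=\|U\|_\infty\|U\|_2$, $\mathcal N_1=0$, and $\mathcal N_n=\|U_x\|_\infty\|\partial^{n-1}U\|_2$ for $n\ge2$.

\begin{lemma}\label{coercive}
Let $n\ge0$; if $n=0$, assume that $0\in\B$. There are $\sigma_n,C>0$ such that
$$\|\partial^nU\|_2^2\le C\mathcal E_n+C\mathcal N_n^2$$
for all $U\in\B$ with $\partial^nU\in L^2$ and $\|U_x\|_\infty\le\sigma_n$.
\end{lemma}

\begin{proof}
\emph{Step 1: linearization.} Let $y=(y_u,y_v)=\partial^nU$. Let $y_q=y_u/4$ and $y_w=-y_v/(4\sqrt3)$, and let $A_y$ be the corresponding variation of $A$. For $j=1,3$, let $Z_j=\partial^n\Pi_j$ if $n\ge1$. If $n=0$, let $Z_j$ be the difference between the projections $\Pi_j$ of $U$ and of $0$. Then
$$DZ_j-[A,Z_j]=[A_y,\Pi_j]+F_j.$$
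Here $F_j=-[A_y,Z_j]$ if $n=0$, and $F_j=\sum_{0<i<n}\binom ni[\partial^iA,\partial^{n-i}\Pi_j]$ otherwise. Lemma \ref{apriori} and \eqref{GN} give, locally uniformly on $\Omega_j$,
\begin{align}\label{linbounds}
\|y\|_{H^2}+\|Z_j\|_2\le C\|y\|_2,\qquad\|F_j\|_2\le C\mathcal N_n.
\end{align}

\emph{Step 2: constant coefficients.} Let $U^0\in\B$ be constant, and let $\mathsf y$ be real and compactly supported. For $j=1,3$, suppose that $z_j$ and $e_j$ have fixed compact support in $x$, are analytic in $\lambda\in\Omega_j$, and satisfy
\begin{align}\label{frozen}
Dz_j-[A^0,z_j]=[A_{\mathsf y},\Pi_j^0]+e_j.
\end{align}
We claim that for each $\eta_1$ there are compact sets $\mathcal K_j\subset\Omega_j$, independent of $U^0$, such that the Fourier transforms in $x$ obey
\begin{align}\label{slaving}
|\hat{\mathsf y}(\eta)|^2\le C(\eta_1)\sum_{j,\pm}\int_{\mathcal K_j}|\hat e_j(\pm\eta,\lambda)|^2\,d^2\lambda,\qquad\sqrt{10}\,\kappa\le|\eta|\le\eta_1.
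\end{align}

Suppose that $\lambda\in\Omega_j$, $\xi=\xi_j(\lambda)$, and $h(\xi+\eta)=\lambda$ for a real $\eta\ne0$. Multiply the Fourier transform of \eqref{frozen} by $\mathsf l(\xi+\eta)$ on the left and by $\mathsf r(\xi)$ on the right. The left-hand side disappears, and $\mathsf l(\xi+\eta)\Pi^0_j=0$. We are left with
\begin{align}\label{res}
(2\xi+\eta)\hat{\mathsf y}_q(\eta)-\hat{\mathsf y}_w(\eta)=-\mathsf l(\xi+\eta)\,\hat e_j(\eta,h(\xi))\,\mathsf r(\xi).
\end{align}

Since $\mathsf y$ is real, it suffices to prove \eqref{slaving} for $\eta>0$. We have
$$h(s+\eta/2)-h(s-\eta/2)=3\eta(s^2-s_\eta^2),\qquad s_\eta^2:=\kappa^2-\eta^2/12.$$
For $s=\pm s_\eta$, let $\lambda_s$ be the common value of $h(s\pm\eta/2)$. If $\eta>3\kappa$, then
$$s-\eta/2=\xi_1(\lambda_s),\qquad s+\eta/2=\xi_3(\lambda_s).$$
For real $s$, this holds because $|s|<\kappa/2$, so that the two numbers lie below $-\kappa$ and above $\kappa$. For imaginary $s$, it follows by continuity in $\eta$: the third root is $-2s$, so $\lambda_s=h(-2s)$ stays on the line $w+i\R$, which avoids both cuts.

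As $a<b$, each $\lambda_s$ lies in $\Omega_1$ or in $\Omega_3$, at distance at least $(b-a)/2$ from the boundary. In the first case, apply \eqref{res} with $j=1$ and frequency $\eta$. In the second, apply it with $j=3$ and frequency $-\eta$. We obtain a bound on $2s\hat{\mathsf y}_q-\hat{\mathsf y}_w$ at $\eta$ or at $-\eta$, for each of $s=\pm s_\eta$. Let $s_0>0$ be a small constant. There are three cases.
\begin{itemize}
\item If $s_\eta$ is real and $|s_\eta|\ge s_0$, complex conjugation turns both bounds into bounds at $\eta$. Together they control $\hat{\mathsf y}(\eta)$.
\item If $s_\eta$ is imaginary and $|s_\eta|\ge s_0$, both points $\lambda_s$ have real part $w$. We use the same $j$ for both and reach the same conclusion.
\item If $0<|s_\eta|<s_0$, both points are close to $w$, and again we use the same $j$. The difference quotient of the two identities bounds $\hat{\mathsf y}_q$ by the $\xi$-derivative of the right-hand side of \eqref{res}. Either identity then bounds $\hat{\mathsf y}_w$.
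\end{itemize}
The pair $(U^0,\eta)$ ranges over a compact set, and $\hat e_j$ is analytic in $\lambda$. Cauchy's estimates therefore yield \eqref{slaving}; the case $s_\eta=0$ follows by continuity.

For $|\eta|\le\sqrt{10}\,\kappa$, we have $1+2u^0-\eta^2\ge2\kappa^2\ge c$. Combining this with \eqref{slaving} and Plancherel's theorem, we get
\begin{multline}\label{frozenE}
\int\big(\mathsf y_v^2+(1+2u^0)\mathsf y_u^2-(\partial\mathsf y_u)^2\big)dx\\
\ge c\|\mathsf y\|_2^2-C\eta_1^{-2}\|\mathsf y\|_{H^2}^2-C(\eta_1)\sum_j\int_{\mathcal K_j}\|e_j\|_2^2\,d^2\lambda,
\end{multline}
where $c$ and $C$ do not depend on $\eta_1$.

\emph{Step 3: localization.} Choose a real $\chi\in C_c^\infty(-1,1)$ with $\sum_{i\in\mathbb Z}\chi(x-i)^2=1$, and let $\chi_i=\chi(x/\ell-i)$, $\ell\geq 1$. On the support of $\chi_i$, replace $U$ by a constant from Lemma \ref{freeze}. Then $\mathsf y=\chi_iy$ and $z_j=\chi_iZ_j$ satisfy \eqref{frozen}, with $e_j$ supported there and
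$$|e_j|\le C(\eta_1)(\theta+\ell^{-1})(|Z_j|+|y|)+|F_j|,\qquad\lambda\in\mathcal K_j.$$
Sum \eqref{frozenE} over $i$. The left-hand sides add up to $\mathcal E_n+O(\theta+\ell^{-2})\|y\|_2^2$. By \eqref{linbounds},
$$\mathcal E_n\ge\big(c-C\eta_1^{-2}-C(\eta_1)(\theta+\ell^{-1})\big)\|y\|_2^2-C(\eta_1)\mathcal N_n^2.$$
Choose first $\eta_1$ large, then $\theta$ and $\ell^{-1}$ small, and finally $\sigma_n$ according to Lemma \ref{freeze}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wpth}$(c)$]
By part $(b)$ with $\tilde U=0$, the solution is continuous in $t$ with values in every $H^n$. The energy $E=\int(v^2+u^2+\frac23u^3-u_x^2)dx$ is conserved. By \eqref{ap2}, $\|U\|_{H^n}\le C_n\|U\|_2$. As long as $\|U(t)\|_2$ is small, Lemma \ref{coercive} therefore gives
$$\|U(t)\|_2^2\le CE+C\|U(t)\|_2^3\le C\|U(0)\|_2^2+C\|U(t)\|_2^3.$$
A continuity argument completes the proof.
\end{proof}

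\section{Comparison with water waves}\label{wwsec}
\begin{proof}[Proof of Theorem \ref{shadowth}]
Let $C_*$ be a uniform bound for $|\sU^*_X|$. Let $[0,T_1]$ be the largest subinterval of $[0,T_0/\alpha]$ on which $\sup_X|\sU_X^\epsilon|\le C_*+1$. For small $\epsilon$, this inequality is strict at $T=0$, so $T_1>0$. All constants below are independent of $T_1$.

\emph{Step 1: the wave remains long.} Write $U=U^\epsilon$. Theorem \ref{wpth}$(b)$, applied to translates of $U$, shows that $U_x(t)$ is locally bounded in $t$ in every Sobolev space. For $j\ge1$, integration by parts gives
$$\frac{d\mathcal E_j}{dt}=2\int\Big(\partial^jv\;\partial\big(\partial^j(u^2)-2u\partial^ju\big)+v_x(\partial^ju)^2\Big)dx.$$
By \eqref{GN}, this is at most $C\|U_x\|_\infty\|\partial^jU\|_2^2$.

For $T\le T_1$, we have $\|U_x\|_\infty\le C\alpha\epsilon$, so Lemma \ref{coercive} applies. In terms of $S_j(T)=\|\partial_X^j\sU^\epsilon\|^2_{L^2(dX)}$, and with the convention $S_0=0$, it yields
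$$S_j(T)\le CS_j(0)+CS_{j-1}(T)+C\alpha\int_0^TS_j.$$
The numbers $S_j(0)$ are bounded by $(i)$ and Theorem \ref{globalth}, and $\alpha T\le T_0$. Induction on $j$ and Gronwall's inequality give
\begin{align}\label{long}
\|\sU^\epsilon_X\|_{H^{n+N}}\le C,\qquad0\le T\le T_1.
\end{align}

\emph{Step 2: the difference.} From now on, derivatives and norms refer to $X$. Let $(y,z)=\sU^\epsilon-\sU^*$ and $\beta=1+\alpha(\su^\epsilon+\su^*)$. Then
$$y_T=z_X,\qquad z_T=(\beta y+\epsilon^2y_{XX})_X-\mathsf e.$$
By Lemma \ref{freeze} and the hypotheses, $C^{-1}\le\beta\le C$. By \eqref{long}, the functions $\beta_T$ and $\partial^j\beta$, $1\le j\le n+1$, are $O(\alpha)$. Set
$$\mathcal E=\sum_{j=0}^n\int\Big((\partial^jz)^2+\beta(\partial^jy)^2-\epsilon^2(\partial^{j+1}y)^2\Big)dX,\qquad W(T)=\sup_{[0,T]}\|(y,z)\|_{H^n}.$$
Then
$$\frac{d\mathcal E}{dT}=\sum_{j=0}^n\int\Big(2\partial^jz\,\big(\partial[\partial^j,\beta]y-\partial^j\mathsf e\big)+\beta_T(\partial^jy)^2\Big)dX\le C\alpha W^2+C\delta W.$$
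For every $\theta>0$, we have $(\epsilon\eta)^2\le\theta+C_\theta(\epsilon\eta)^{2N}$. Together with \eqref{long}, this shows that $\|(y,z)\|_{H^n}^2\le C\mathcal E+C\epsilon^{2N}$. Also $\mathcal E(0)\le C(\delta+\epsilon^N)^2$. Hence
$$W^2\le C(\delta+\epsilon^N)^2+C\delta TW+C\alpha\int_0^TW^2,$$
and Gronwall's inequality gives $W\le C(\delta(1+T)+\epsilon^N)$ on $[0,T_1]$.

This bound tends to zero uniformly, because $\delta/\alpha\to0$. Since $n\ge2$, the inequality defining $T_1$ stays strict for small $\epsilon$. Therefore $T_1=T_0/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wwth}]
We use the following existence and consistency result; see \cite{AL2008} and \cite[Theorem 4.16 and Sections 3.6 and 5.1]{Lannes}. For each $s$, there is a $T_0>0$ such that, for small $\mu$, the solution of \eqref{ww} exists on $[0,T_0/\mu]$, the pair $(\zeta,V)$ is uniformly bounded in $H^s$, and
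\begin{gather}
\zeta_T+(dV)_\sx=0,\qquad V_T+\mu VV_\sx+\zeta_\sx-\tfrac\mu3V_{\sx\sx T}=O(\mu^2),\label{consistent}\\
V=\varphi_\sx+\tfrac\mu3\varphi_{\sx\sx\sx}+O(\mu^2),\label{Vphi}
\end{gather}
with remainders bounded uniformly in $H^s$. We fix $s$ sufficiently large compared with $n$.

The first equation in \eqref{consistent} shows that the mass coordinate is well defined. For each $T$, the change of variables $\sx\mapsto X$ preserves the relevant Sobolev norms up to uniform constants. It transforms $\partial_\sx$ into $d\,\partial_X$, and $\partial_T+\mu V\partial_\sx$ into $\partial_T$.

Let $\su^*=\zeta/d$ and $\sv^*=-V$, so that $1/d=1-\mu\su^*$. The first equation in \eqref{consistent} becomes exactly $\su^*_T=\sv^*_X$. The second implies $V_T=-\zeta_\sx+O(\mu)$, and hence $V_{\sx\sx T}=-\su^*_{XXX}+O(\mu)$. Moreover,
$$\zeta_\sx=\frac1{2\mu}(d^2)_X=\Big(\su^*+\frac{3\mu}2(\su^*)^2\Big)_X+O(\mu^2).$$
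Consequently,
$$\sv^*_T=\Big(\su^*+\frac{3\mu}2(\su^*)^2+\frac\mu3\su^*_{XX}\Big)_X+O(\mu^2)\qquad\text{in }H^n.$$

Take $\epsilon^2=\mu/3$, $\alpha=3\mu/2$, $\delta=\mu^2$, and $N=4$. Let $\sU_0$ be the pair
$$\Big(\frac{\zeta_0}{1+\mu\zeta_0},\ -\varphi_0'-\frac\mu3\varphi_0'''\Big),$$
expressed in the variable $X$. It satisfies $(i)$, and $(ii)$ holds because $\alpha\to0$. By \eqref{Vphi}, $\|\sU^*(\cdot,0)-\sU_0\|_{H^n}\le C\mu^2$. Theorems \ref{globalth} and \ref{shadowth} now give the result.
\end{proof}

\appendix
\section{A Wiener--Hopf lemma}\label{app}
The following lemma was used in Section \ref{apriorisec} to recover all three branches from the middle one.

\begin{lemma}\label{WH}
Let $f(k)$ be analytic for $|k|^3>R$ and meromorphic at infinity, with $f_1+f_2+f_3=0$. Suppose that $f_1$, $f_2$, $f_3$ continue analytically to $\Omega_1$, $\C\setminus\R$, $\Omega_3$, respectively, and that $|f_2|\le\varpi^n$ for an integer $n\ge1$. Then $f$, $f_1$, $f_3$ are bounded on each compact subset of $\{|k|^3>R\}$, $\Omega_1$, $\Omega_3$, respectively, by a constant depending only on $n,a,b,R$ and the subset.
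\end{lemma}

\begin{proof}
We start with a classical observation. Suppose that $\phi$ is analytic on a closed disk of radius $r$ with real center $\lambda_0$, and that $|\phi|\le|\im\lambda|^{-n}$. Then $|\phi|\le C(n,r)$ on the concentric disk of radius $r/2$. This follows from the maximum principle applied to $((\lambda-\lambda_0)^2-r^2)^n\phi$.

In the strip $a<\re\lambda<b$, the function $f_2=-f_1-f_3$ is analytic. By the observation, $|f_2|\le C(1+|\lambda|)^n$ on smaller strips. For $c\in(a,b)$, the integral
$$\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\Big(\frac{\lambda-a}{z-a}\Big)^{n+1}\frac{f_2(z)}{z-\lambda}\,dz$$
defines a function $F_1$ for $\re\lambda<c$ and a function $F_3$ for $\re\lambda>c$. By moving the line, we extend $F_j$ to $\Omega_j$, with $|F_j|\le C(1+|\lambda|)^{n+1}$ on smaller half-planes. In the strip, $F_1-F_3=f_2$. Hence $F_1+f_1$ and $F_3-f_3$ are restrictions of one entire function $\mathsf q$.

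The bound on $f_2$ shows that the pole of $f$ at infinity has order at most $3n$. Thus $\mathsf q$ is a polynomial of degree at most $n+1$. To bound it, note that $f_3(\lambda)=-f_2(\lambda+i0)-f_2(\lambda-i0)$ for $\lambda>R$. Multiply this identity by
$$(\lambda-2R)^n(3R-\lambda)^n\lambda^j,\qquad0\le j\le n+1,$$
integrate over $[2R,3R]$, and deform the two integrals involving $f_2$ to semicircles. This bounds the corresponding moments of $f_3$, and hence those of $\mathsf q=F_3-f_3$. These moments determine $\mathsf q$, so its coefficients are bounded. The assertions about $f_1$ and $f_3$ follow.

Since $\Omega_1\cup\Omega_3=\C$ and the three branches sum to zero, we now have $|f(k)|\le C|\im k^3|^{-n}$ on compact subsets of $\{|k|^3>R\}$. The initial observation, applied in the local coordinate $\lambda$, removes the factor $|\im k^3|^{-n}$.
\end{proof}

\end{document}
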